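\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sP}{{\mathcal P}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Generalized Sch\"obi Dissection}

\vspace{.25in}
Claude. Autonomous unpublished manuscript

\vspace{.25in}
{\bf Abstract}
\end{center}

Fix $w$ with $-1<w<\frac{1}{n-1}$, and take a basis of $\RR^n$ consisting of
unit vectors whose mutual inner products all equal $-w$. In the resulting
coordinates, the Hill simplex $\sQ_n(w)$ is the set
$1\ge x_1\ge\cdots\ge x_n\ge0$. Sloane and Vaishampayan, extending a
three-dimensional construction of Sch\"obi, dissected it into $n$ pieces which
form a right prism. Their proof compares two tilings of an infinite prism.
We give a direct proof that uses no tilings, groups or volumes. The coordinate
hyperplanes cut the finite prism into $n$ parts, and the inequalities defining
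each part, read in a different order, define a slice of the simplex.

\vspace{0.8\baselineskip}
Keywords: dissections, Hill simplices, Sch\"obi, prisms

\vspace{0.8\baselineskip}
2020 Mathematics Subject Classification: 52B45

\section{Introduction}\label{Sec1}

Let $\sQ_n(w)$ be the simplex described in the Abstract, and put
$\sP_n:=\sQ_n(\frac1n)$. Thus $\sP_1$ is a unit interval and $\sP_2$ is an
equilateral triangle. That $\sQ_n(w)$ is equidissectable with a cube was proved
by Hill~\cite{Hill} for $n=3$ and by Hadwiger~\cite{Had} in general.
Among explicit dissections into a prism, Sydler's~\cite{Syd} for $\sQ_3(0)$ has
four pieces, Sch\"obi's~\cite{Sch} for $\sQ_3(w)$ has three, and that of Tian,
Vaishampayan and Sloane~\cite{TVS} for $\sQ_n(0)$ has $(n^2-n+2)/2$.

In 2007, Sloane and Vaishampayan~\cite[Theorem~2]{SV} found an $n$-piece
dissection for all $n$ and $w$. They form the images of the simplex under an
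infinite cyclic group, note that these have disjoint interiors, and show by
comparing volumes that they fill an infinite prism. The cross-section is
identified by passing among three coordinate models of $\sP_{n-1}$. A finite
segment of the prism is then shown to be a second tile for the same group, and
their ``Two Tile Theorem'' produces the dissection.

The purpose of this note is to give a simpler proof of their theorem. The
dissection is theirs, but we verify it in the opposite direction, starting from
the finite prism. A point of this prism gives a weakly decreasing sequence of
$n+1$ numbers which starts at or above $0$ and ends at or below $0$. There are
$n$ places where the sequence can pass through $0$, and these are the $n$ pieces.

Two ingredients have appeared before. The remarks in \cite[\S4]{SV} state without
proof that, for $w=0$, the dissection can be inverted by counting negative
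coordinates, and give a corresponding rule for $w=\frac1n$. Our observation is
that this rule, taken as the definition of the pieces, proves the theorem by
itself. Also, the inequalities (\ref{EqB}) below are familiar from the
description of the space of $n$ unordered points on a circle as a prism with its
ends glued together; see Morton~\cite{Mor} and Tymoczko~\cite{Tym}.
In a related direction, Gon\c{c}alves, Ferreira and Radziwi\l\l~\cite{GFR}
explicitly rearrange the lattice points of a simplex into those of a prism, using
at most $n$ pieces. Their maps are integral affine maps and are not required to
be isometries. No result from these papers is assumed here.

Section~\ref{Sec2} contains the proof. In Section~\ref{Sec3} we recover from it
the dissection into a brick (a rectangular parallelepiped) given in \cite{SV}.

\vspace*{+.1in}
\noindent{\bf Notation.}
We call the basis vectors $v_1,\ldots,v_n$, so that $v_i\cdot v_i=1$ and
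$v_i\cdot v_j=-w$ for $i\ne j$. This Gram matrix has the positive eigenvalues
$1+w$ and $1-w(n-1)$, so the basis exists and is unique up to isometry.
{\em Coordinates refer to this basis}: $x=(x_1,\ldots,x_n)$ means $\sum x_iv_i$.
A permutation of the coordinates preserves the Gram matrix and is therefore an
isometry. We write $s(x):=x_1+\cdots+x_n$, and $I_\ell$ for an interval of length
$\ell$. The pieces of a dissection are polytopes with disjoint interiors. As in
\cite{SV}, they may be moved by any isometries, including those that reverse
orientation.

\section{The main theorem}\label{Sec2}

For $n=1$ the simplex is already an interval, so we take $n\ge2$.

\begin{theorem}[Sloane and Vaishampayan]\label{Th1}
Let $-1<w<\frac1{n-1}$. The hyperplanes $s(x)=1,\ldots,n-1$ cut $\sQ_n(w)$ into
$n$ pieces which can be rearranged into the right prism
$c\sP_{n-1}\times I_\ell$, where
$$
c:=\sqrt{(n-1)(w+1)/n}\,,\qquad \ell:=\sqrt{(1-w(n-1))/n}\,.
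$$
\end{theorem}

\noindent{\bf Proof.}
(i) {\em The prism.}
Put $m:=(v_1+\cdots+v_n)/n$ and $f_i:=v_i-m$. Then $v_i\cdot m=\ell^2$ for every
$i$, so $m\cdot m=\ell^2$, $f_i\cdot m=0$, and
$$
f_i\cdot f_j=v_i\cdot v_j-\ell^2=
\begin{cases} c^2 & \text{if } i=j,\\ -c^2/(n-1) & \text{if } i\ne j.\end{cases}
$$
Thus $f_1/c,\ldots,f_{n-1}/c$ is a basis of $m^\perp$ of the kind that defines
$\sP_{n-1}$, and the points $\sum_{i<n}\lambda_if_i+tm$ with
$1\ge\lambda_1\ge\cdots\ge\lambda_{n-1}\ge0$ and $0\le t\le1$ form a copy $B$ of
$c\sP_{n-1}\times I_\ell$. Since $f_1+\cdots+f_n=0$, every point $y$ can be
written
\begin{equation}\label{EqY}
y=\sum_{i<n}(y_i-y_n)f_i+s(y)\,m\,.
\end{equation}
Hence, with the abbreviation $y_{n+1}:=y_1-1$, the prism $B$ is given by
\begin{equation}\label{EqB}
y_1\ge\cdots\ge y_n\ge y_{n+1}\,,\qquad 0\le s(y)\le1\,.
\end{equation}

\noindent(ii) {\em The cuts.}
The first $n$ terms of this chain have sum $s(y)\ge0$, and the last $n$ have sum
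$s(y)-1\le0$. Therefore $y_1\ge0\ge y_{n+1}$, and $B$ is the union of the sets
$B_1,\ldots,B_n$, where $B_j$ is given by
\begin{equation}\label{EqBj}
y_1\ge\cdots\ge y_j\ge0\ge y_{j+1}\ge\cdots\ge y_{n+1}\,,\qquad 0\le s(y)\le1\,.
\end{equation}
Their interiors are disjoint, because an interior point of $B_j$ has exactly $j$
positive coordinates.

\vspace*{+.05in}
\noindent(iii) {\em The motions.}
Apply to $B_j$ the map
\begin{equation}\label{EqMove}
y\mapsto x:=(y_{j+1}+1,\ldots,y_n+1,\;y_1,\ldots,y_j)
\end{equation}
(the identity if $j=n$). It is a permutation of the coordinates followed by a
translation, and so is an isometry. Break the chain in (\ref{EqBj}) at the $0$ and
add $1$ to every term of the right half. That half now runs from $1$ down to
$y_{n+1}+1=y_1$, while the left half runs from $y_1$ down to $0$. Joining them at
$y_1$, we see that (\ref{EqBj}) is equivalent to
$$
1\ge x_1\ge\cdots\ge x_n\ge0\,,\qquad n-j\le s(x)\le n-j+1\,.
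$$
Since $s$ ranges over $[0,n]$ on $\sQ_n(w)$, the images of $B_n,\ldots,B_1$ are
exactly the $n$ pieces named in the theorem.~~~$\blacksquare$

\vspace*{+.1in}
\noindent{\bf Example.}
For $n=3$, steps (ii) and (iii) amount to the following table, in which
$0\le s(y)\le1$ throughout. The three slices are Sch\"obi's pieces.
$$
\begin{array}{|c|c|c|c|}
\hline
j & \text{part of the prism} & x & \text{slice of }\sQ_3(w)\\
\hline
3 & y_1\ge y_2\ge y_3\ge 0\ge y_1-1 & (y_1,\,y_2,\,y_3) & 0\le s(x)\le1\\
2 & y_1\ge y_2\ge 0\ge y_3\ge y_1-1 & (y_3+1,\,y_1,\,y_2) & 1\le s(x)\le2\\
1 & y_1\ge 0\ge y_2\ge y_3\ge y_1-1 & (y_2+1,\,y_3+1,\,y_1) & 2\le s(x)\le3\\
\hline
\end{array}
$$

\noindent{\bf Remark.}
In our coordinates, the generator of the group used in \cite{SV} is
$\phi:y\mapsto(y_n+1,y_1,\ldots,y_{n-1})$, and (\ref{EqMove}) is $\phi^{n-j}$.
So both the pieces and the motions agree with theirs. The exponent $n-j$ is the
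number of negative coordinates of an interior point of $B_j$, which proves the
inversion rule mentioned in \S\ref{Sec1}, for every $w$.

\section{Dissecting $\sQ_n(w)$ into a brick}\label{Sec3}

The base of the prism is again a Hill simplex, up to scale, so the construction
can be repeated. Put $c_k:=\sqrt{(w+1)k/(k+1)}$ and $\ell_k:=c_k/k$ for
$1\le k<n$, and $\ell_n:=\ell$. Theorem~\ref{Th1} turns $\sQ_n(w)$ into
$c_{n-1}\sP_{n-1}\times I_{\ell_n}$. For $2\le k<n$, the same theorem in
dimension $k$ with parameter $\frac1k$ turns $c_k\sP_k$ into
$c_{k-1}\sP_{k-1}\times I_{\ell_k}$. Since $c_1\sP_1=I_{\ell_1}$, we finish with
the brick
$$
\Pi:=I_{\ell_1}\times\cdots\times I_{\ell_n}\,.
$$

No change of basis has to be computed between stages, because (\ref{EqY}) already
gives the coordinates in the base. To find the image $(z_1,\ldots,z_n)\in\Pi$ of a
point of $\sQ_n(w)$, with $z_k$ measured along the $k$th edge, we carry out the
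following step for $k=n,n-1,\ldots,1$. It inverts (\ref{EqMove}) and then applies
(\ref{EqY}).

\begin{quotation}
\noindent
Step $k$. The input is $x=(x_1,\ldots,x_k)$. Set
$r:=\min\{\lfloor s(x)\rfloor,\,k-1\}$,\\
$y:=(x_{r+1},\ldots,x_k,\;x_1-1,\ldots,x_r-1)$ and $z_k:=\ell_k(s(x)-r)$.\\
The input to the next step is $(y_1-y_k,\ldots,y_{k-1}-y_k)$.
\end{quotation}

Step $k$ divides each existing piece into at most $k$ parts and takes $O(k)$
arithmetic operations. This gives the bounds of \cite{SV}:

\begin{theorem}\label{Th2}
There is a dissection of $\sQ_n(w)$ into $\Pi$ with at most $n!$ pieces, under
which the image of a point can be found in $O(n^2)$ operations.
\end{theorem}

\end{document}
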